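# Decay Law and Spectrum of the Random Magnetic Resonance Force Microscopy Signal with a Cantilever Oscillating Parallel to a Sample Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the regular and random signals in magnetic resonance force microscopy (MRFM) with oscillating cantilever-driven adiabatic reversals (OSCAR). All spins feel the same thermal noise of the tip. This noise is taken to be independent in different cantilever periods, and the signal is computed to first order in the spin force. Without adiabatic, weak-noise or constant-gradient approximations, we prove that the mean signal decays at least exponentially. For $N$ spins, the mean square signal per spin after $n$ periods is asymptotically $A/N+Kn^{-3/2}\ln n$, with explicit $A$ and $K$. We also find the limiting distribution of the signal. The second term is a collective random signal: it exists for a continuous magnetization, but it dissipates. For finitely many spins and weak noise, the low-frequency spectrum is generically strictly decreasing. It has no characteristic peak, although finite records show one.

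## I. Introduction

The OSCAR technique has brought MRFM to single-spin sensitivity [1,2]. A vibrating magnetic tip sweeps the spins of a thin resonant slice through resonance with an *rf* field. The spins are inverted in step with the tip, and their force changes the cantilever period. This change is the MRFM signal. Its lifetime is limited by high-frequency thermal vibrations of the tip [3–5].

Berman, Gorshkov and Tsifrinovich simulated this process for oscillations perpendicular [6] and parallel [7] to the sample surface. They found a roughly exponential regular signal, followed by a non-dissipating random one. They proposed a peak in the Fourier spectrum of the latter as its signature. In [6] they also stressed that the tip noise is spatially correlated, and argued that the random signal persists for a continuous magnetization. The analytical theories [3,5] give the relaxation rate of one spin in the adiabatic and weak-noise approximations. The usual description of spin noise [8] adds independent spins, so its signal per spin vanishes in the continuum limit. We know of no derivation of the random signal that allows for one noise driving all the spins.

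This paper gives such a derivation. We show that a fixed finite set of spins becomes independent despite the common noise, and produces a non-dissipating signal. A dense sample produces, in addition, a collective signal whose amplitude falls as $n^{-3/4}(\ln n)^{1/2}$. In the weak-noise regime the reported spectral peak is absent from the true spectrum.

The closest mathematical work concerns optical fibers. Malykin, Pozdnyakova and Shereshevskii [9] used products of random rotations depending on one parameter to prove the depolarization of broadband light. Averaged two-point operators, and decorrelation at a rate quadratic in the parameter difference, are known from that literature [9,10]. Our second-moment calculation follows the same pattern. Generating polynomials of a parameter by commutators is an idea from ensemble control [11]. The main new step is Lemma 3, a bound for any number of spins that stays uniform when they cluster. It gives all moments of the signal.

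## II. Equations of motion

We use the setup of [7]. Lengths are in units of the oscillation amplitude $x_0$, and time $\tau$ is in units of $1/\omega_c$, where $\omega_c$ is the cantilever frequency. The ferromagnetic sphere is centered at $(u,0,0)$, and the sample lies in $z<0$. The position of a spin enters only through
$$p=(x,s,z),\qquad s=y^2 .$$
In the rotating frame its unit magnetic moment obeys
$$\dot{\vec\mu}=(\varepsilon,0,\Delta)\times\vec\mu,\qquad \Delta=\Delta_\infty+\kappa\beta(p,u),\tag{1}$$
$$\beta(p,u)=\frac{3z^2}{r^5}-\frac1{r^3},\qquad r^2=(x-u)^2+s+z^2 .\tag{2}$$
Here $\varepsilon=\gamma B_1/\omega_c$ is the Rabi frequency, $\Delta_\infty=(\gamma B_{ext}-\omega)/\omega_c$ is the detuning far from the tip, and $\kappa$ is the strength of the dipole field. The dimensionless force on the tip is $\eta\mu_z$, where $\eta=\eta_0\partial_u\beta$. All four constants are nonzero.

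The tip moves according to
$$u(\tau)=\cos\tau+\sigma\xi(\tau),\tag{3}$$
where $\sigma\xi$ is the thermal noise. As in [7], the noise is omitted from $\eta$. To first order, a force $f$ changes the period by $\int_0^{2\pi}f\cos\tau\,d\tau$.

Let $R(\tau)$ be the rotation generated by (1) from the start of a period, and put
$$U(p)=R(2\pi),\qquad \vec v(p)=\int_0^{2\pi}\eta(p,\cos\tau)\cos\tau\;R(\tau)^T\vec e_z\,d\tau .\tag{4}$$
Initially all moments point along $\vec e_z$. The signal per spin in period $n$ is
$$S_n=\frac1N\sum_{k=1}^N\vec v_n(p_k)\cdot\vec\mu_n(p_k),\qquad \vec\mu_n=U_{n-1}\cdots U_0\,\vec e_z .\tag{5}$$
For a continuous magnetization ($N=\infty$), the average over $k$ becomes an integral with a probability density $\rho(x,y,z)$.

We take $\rho$ to be bounded, with compact support in $z<0$. It is continuous at almost every point of the plane $y=0$, and does not vanish almost everywhere on that plane. The uniformly filled semi-slice of [7] is an example. We fix a compact box $\mathcal P$ in $p$-space, with $s\ge0$ and $z<0$, containing the sample.

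We make two assumptions about the noise.

**(N1)** The paths of $\xi$ in different periods are independent and identically distributed. They are piecewise continuous and uniformly bounded, and $\langle\xi(\tau)\rangle=0$.

**(N2)** There are an open interval $I\subset(0,2\pi)$, a path $\xi^0$ and a family of paths $\xi^\alpha$, all continuous on $I$, with the following properties for every $t\in I$. The values $\xi^\alpha(t)$ fill an interval of positive length. Each *spliced path*, equal to $\xi^0$ before $t$ and to $\xi^\alpha$ after $t$, lies in the $L^1$ support of the noise distribution.

The noise in [7] is a sum of harmonics whose phases jump at random intervals of 8.3 to 14 Rabi periods. One cantilever period contains about 1200 Rabi periods. If the jump process is restarted with fresh phases once per cantilever period, both assumptions hold: take $t$ to be the last jump and $\alpha$ the new phases. Our model differs from the simulated one by this restart and by the prescribed motion (3), which omits the reaction of the period shift on the spins.

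By Gronwall's inequality, $U$ and $\vec v$ are analytic in $p$, with bounds uniform in the path. They and their $p$-derivatives are continuous functions of the path in $L^1$. Hence an identity between them that holds almost surely also holds for every spliced path.

## III. Analytical solution

### A. Results

Write $[\vec a]$ for the matrix of $\vec a\times{}$, and put $M=\langle U\rangle$. For a direction $e$ in $p$-space define
$$U^T\partial_eU=[\vec a],\qquad \vec c=(1-M^T)^{-1}\langle\vec a\rangle,\qquad \vec d=\vec a+U^T\vec c-\vec c,$$
$$D_p(e)=\tfrac13\langle|\vec d|^2\rangle .\tag{6}$$
Note that $\langle\vec d\rangle=0$. We show below that $\|M\|<1$ and that the quadratic form $D_p$ is positive definite. For a vector field $\vec f(p)$ put
$$A[\vec f]=\frac13\int\rho\,|\vec f|^2\,dx\,dy\,dz,\qquad
K[\vec f]=\frac{\pi^{3/2}}6\int_{y=0}\frac{\rho^2|\vec f|^2}{\sqrt{\det D_p}}\,dx\,dz .\tag{7}$$
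These quantities involve the motion of one spin during one period only. Below, $C$ and $c$ denote positive constants independent of $n$ and $N$, and
$$L_n=n^{-3/2}\ln n .$$

**Theorem 1.** *Let $\sigma>0$ be arbitrary. Let the positions be drawn independently with density $\rho$, and average over both positions and noise.*

*(a) The regular signal satisfies $|\langle S_n\rangle|\le Ce^{-cn}$.*

*(b) The constants $A=\langle A[\vec v]\rangle$ and $K=\langle K[\vec v]\rangle$ are positive. As $n\to\infty$, uniformly in $1\le N\le\infty$,*
$$\langle S_n^2\rangle=(1+o(1))\left(\frac AN+K\,n^{-3/2}\ln n\right).\tag{8}$$

*(c) Let $n$ and $N$ tend to infinity in any way, with $N=\infty$ allowed. Put $b^2=1/N+L_n$ and $V=A[\vec v]/N+K[\vec v]L_n$. For every real $\vartheta$,*
$$\langle e^{i\vartheta S_n/b}\rangle-\langle e^{-\vartheta^2V/2b^2}\rangle\to0 .\tag{9}$$

Thus, given the noise in the current period, the signal is asymptotically Gaussian with variance $V$. For a continuous magnetization the random signal outlives the regular one. However, (8) is then summable in $n$, so $S_n\to0$ with probability one.

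To describe the spectrum, fix finitely many positions. Without noise, let $U(p_k)$ be a rotation through $\theta_k\in[0,\pi]$ about the unit vector $\vec l_k$. In terms of the noiseless $R$ and $\vec v$, define
$$W_k=\vec v(p_k)\cdot\vec l_k,\qquad \Gamma_k=\frac{\sigma^2}2\langle|\vec l_k\times\vec b_k|^2\rangle,$$
$$\vec b_k=\int_0^{2\pi}\xi(\tau)\,\partial_u\Delta(p_k,\cos\tau)\,R(\tau)^T\vec e_z\,d\tau .\tag{10}$$
The rate $\Gamma_k$ is the non-adiabatic counterpart of the rate in [3], taken per period.

**Theorem 2.** *Fix $N<\infty$ positions with distinct coordinates $x_k$.*

*(a) For every $\sigma>0$ the moments become independent and uniformly distributed on the sphere. The signal tends to a stationary process with positive variance and covariance*
$$\langle S_0S_m\rangle=\frac1{3N^2}\sum_k\begin{cases}\langle|\vec v|^2\rangle,&m=0,\\ \langle\vec v\rangle\cdot M^{m-1}\langle U\vec v\rangle,&m\ge1,\end{cases}\tag{11}$$
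*where the $k$-th term is evaluated at $p_k$.*

*(b) Suppose that no $\theta_k$ is zero and that some $W_k$ is nonzero. There are $\sigma_0,\nu_0>0$ such that, for $0<\sigma<\sigma_0$, the spectrum $P(\nu)=\sum_m\langle S_0S_m\rangle e^{im\nu}$ is strictly decreasing on $[0,\nu_0]$. For $\sigma\to0$ and $\nu=O(\sigma^2)$,*
$$P(\nu)=\frac{1+o(1)}{3N^2}\sum_k\frac{2\Gamma_kW_k^2}{\Gamma_k^2+\nu^2}.\tag{12}$$

*(c) Suppose that $P(0)>0$. For a stationary record of length $n_0$ put $Z_j=n_0^{-1/2}\sum_{n<n_0}S_ne^{2\pi ijn/n_0}$. As $n_0\to\infty$, the coefficients $Z_1,\dots,Z_J$ become independent circular Gaussian variables of variance $P(0)$, for any fixed $J$.*

Part (c) is the familiar behavior of a periodogram. Each of the first $J$ amplitudes is the largest of them with limiting probability $1/J$. Since $J$ is arbitrary, a long record has its largest amplitude away from the lowest frequency with probability tending to one, even when $P$ decreases.

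The peak in [6] had a period of about 6 to 10 decay times. This is the frequency scale described by (12), on which the true spectrum has no peak. Part (b) does not exclude narrow lines near the precession frequencies $\theta_k$, which stay fixed as $\sigma\to0$.

### B. Loss of memory under a common noise

The function $\beta$ and its $p$-derivatives are analytic in $u$ and vanish as $u\to\infty$. A linear combination of them that is constant on an interval therefore vanishes identically.

**Lemma 1.** *The functions $\beta(p_i,\cdot)$ are linearly independent if the $x_i$ are distinct, and also for any two distinct points. There are $u_1,\dots,u_{j_0}$ such that $Y(p)=(\beta(p,u_j))_j$ satisfies*
$$c|p-p'|\le|Y(p)-Y(p')|\le C|p-p'|,\qquad |Y_1(p)|\ge c\qquad\text{on }\mathcal P .$$

*Proof.* Put $g=s+z^2$. The analytic continuation of $\beta$ is singular only at $u=x\pm i\sqrt g$, and is unbounded there. Functions with distinct pairs $(x,g)$ are therefore independent. Two functions with the same $(x,g)$ and different $z$ are independent because $r^{-3}$ and $r^{-5}$ are.

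In the coordinates $(x,g,z^2)$, the first partial derivative of $\beta$ is a nonzero odd function of $u-x$. The other two are the even functions $\frac32r^{-5}-\frac{15}2z^2r^{-7}$ and $3r^{-5}$. These three functions are independent.

By compactness, finitely many $u_j$ make the differential of $Y$ injective on $\mathcal P$. This gives the lower bound for close pairs, and finitely many more $u_j$ separate the remaining compact set of pairs. Finally, $\beta\sim-|u|^{-3}$, so a large $u_1$ gives $|Y_1|\ge c$. ∎

Attach to each of $p_1,\dots,p_k$ an irreducible representation of $SO(3)$, of spin $j_i$. Let $\mathbf U$ be the tensor product of the matrices representing $U(p_i)$, and put $T=\langle\mathbf U\rangle$. By (N1), averaging over $n$ periods gives $T^n$.

Let $J_a^{(i)}$, $a=x,y,z$, be the anti-Hermitian generators. For a list of numbers $f=(f_1,\dots,f_k)$ put $J_a[f]=\sum_if_iJ_a^{(i)}$. Then
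$$[J_x[f],J_y[g]]=J_z[fg]\tag{13}$$
and cyclically, with products of lists taken componentwise. The evolution is generated by $H=\varepsilon J_x[1]+J_z[\Delta]$. We write $\beta(u)$ for the list $(\beta(p_i,u))_i$.

**Lemma 2.** *If the functions $\beta(p_i,\cdot)$ are linearly independent and some $j_i>0$, then $\|T\|<1$.*

*Proof.* For a unit vector $\psi$,
$$1-\|T\psi\|^2=\langle\|\mathbf U\psi-T\psi\|^2\rangle .\tag{14}$$
Suppose that this vanishes. Then $\mathbf U\psi$ is the same for all spliced paths. Let $\psi(t)$ be $\psi$ evolved along $\xi^0$, and let $u^0,u^\alpha$ be the tip positions (3) for $\xi^0,\xi^\alpha$. Differentiating with respect to the splicing time gives
$$J_z[\beta(u^0(t))-\beta(u^\alpha(t))]\,\psi(t)=0 .$$
As $\alpha$ varies, $u^\alpha(t)$ fills an interval. Hence $J_z[\beta(u)]\psi(t)=0$ for all real $u$ and all $t\in I$.

Fix $f=\beta(u)$. If a constant matrix annihilates $\psi(t)$ on $I$, so does its commutator with $H(t)$. Applied to $J_z[f]$, this gives $J_y[f]\psi(t)=0$. Applied to $J_y[f]$, it gives
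$$\big(\Delta_\infty J_x[f]+\kappa J_x[f\beta(u^0(t))]-\varepsilon J_z[f]\big)\psi(t)=0 .$$
The last term is already known to vanish. The middle term vanishes because it is a commutator of two matrices that annihilate $\psi(t)$. Thus
$$J_a[\beta(u)]\,\psi(t)=0\qquad\text{for all }a,\ u\text{ and }t\in I .\tag{15}$$
Linear independence now gives $J_a^{(i)}\psi(t)=0$ for all $a$ and $i$. This is impossible when $j_i>0$. ∎

The gap in Lemma 2 closes when points merge. The next lemma shows that its size is controlled by the most isolated point, however the others cluster.

**Lemma 3.** *Let $k\ge2$, let all $j_i=1$, and put $\delta=\max_i\min_{j\ne i}|p_i-p_j|$. There is $c_k>0$ such that, everywhere on $\mathcal P^k$,*
$$\|T\|\le e^{-c_k\delta^2}.\tag{16}$$

*Proof.* We use the curve selection lemma [12]: if a point lies in the closure of a semianalytic set, some real analytic arc starts at that point and otherwise lies in the set.

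Suppose that (16) fails. After relabeling, the semianalytic set of $(p_1,\dots,p_k,\psi,w)$ defined by $p_i\in\mathcal P$, $\|\psi\|=1$, $w>0$ and
$$1-\|T\psi\|^2<w\,|p_1-p_j|^2\qquad(j=2,\dots,k)$$
has a limit point with $w=0$. Take an analytic arc with parameter $\zeta$ starting at that point. Along it, $\delta_1=\min_{j\neq1}|p_1-p_j|$ is of exact order $\zeta^q$ for some integer $q\ge0$, and (14) is $o(\zeta^{2q})$.

The Taylor remainders of $\mathbf U\psi-T\psi$ are bounded uniformly in the path. Its Taylor coefficients of orders $0,\dots,q$ therefore vanish almost surely, and hence for all spliced paths.

The derivation of (15) used only differentiation in $t$, continuation in $u$, and addition and multiplication of matrices analytic in $\zeta$. Each step is valid for Taylor series modulo $\zeta^{q+1}$. In particular, each Taylor coefficient of $J_z[\beta(u)]\psi(t)$ is a combination of $p$-derivatives of $\beta$, so continuation in $u$ applies to it. Thus (15) holds up to $O(\zeta^{q+1})$.

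Fix $t\in I$ and define
$$\mathcal E(f)=\max_a\|J_a[f]\psi(t)\|,\qquad |f|=\max_i|f_i| .$$
We have shown that $\mathcal E(Y_j)=o(\delta_1)$ for every component of $Y$. By (13),
$$\mathcal E(fg)\le k\big(|f|\,\mathcal E(g)+|g|\,\mathcal E(f)\big).\tag{17}$$
The product $\prod_i(1-Y_1/Y_1(p_i))$ vanishes at all $k$ points. So the list $1$ is a polynomial in $Y_1$ with bounded coefficients and no constant term, and $\mathcal E(1)=o(\delta_1)$. Consequently $\mathcal E(\ell)=o(\delta_1)$ for every component $\ell$ of $Y-Y(p_1)$.

We now remove the other points one at a time, starting with the farthest. Let $r_j$ be the maximum-norm distance from $Y(p_j)$ to $Y(p_1)$. Along a sequence $\zeta\to0$, label the points so that $r_2\ge\dots\ge r_k\ge c\delta_1$, and put $r_1=r_2$. We construct lists $F_j$, equal to 1 at $p_1$ and to 0 at $p_2,\dots,p_j$, such that
$$|F_j|=O(1),\qquad \mathcal E(F_j)=o(\delta_1/r_j),\qquad \mathcal E(F_j\ell)=o(\delta_1)\ \text{ for every }\ell .\tag{18}$$

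Start with $F_1=1$. Given $F_j$, its zeros imply $|F_j\ell|=O(r_{j+1})$. Choose a component $\ell_*$ with $|\ell_*(p_{j+1})|=r_{j+1}$, and set
$$G=F_j-\frac{F_j\ell_*}{\ell_*(p_{j+1})},\qquad F_{j+1}=F_jG .$$
Then $G$ equals 1 at $p_1$ and 0 at $p_{j+1}$. Also $|G|=O(1)$ and $\mathcal E(G)=o(\delta_1/r_{j+1})$. Applying (17) to the products $F_j\cdot G$ and $(F_j\ell)\cdot G$ proves (18) for $j+1$.

At the end, $F_k=(1,0,\dots,0)$ and $\mathcal E(F_k)\to0$. This contradicts $\sum_a\|J_a^{(1)}\psi(t)\|^2=2$. ∎

### C. Pairs of close spins

**Lemma 4.** *The form $D_p$ is continuous in $p$ and positive definite. Let $p_1,\dots,p_l$ have distinct $x$-coordinates, and place spin-1 representations at $p_i$ and $p_i+e_i/\sqrt n$. Let $\Psi$ be the product of the singlets $3^{-1/2}\sum_a\vec e_a\otimes\vec e_a$ of these pairs. Then, locally uniformly in the $p_i$ and $e_i$,*
$$T^n\to\exp\Big(-\sum_iD_{p_i}(e_i)\Big)\,\Psi\Psi^\dagger .\tag{19}$$

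*Proof.* Lemma 2 for one spin gives $\|M\|<1$, so (6) is defined and continuous.

Consider displacements $he_i$. At $h=0$ each pair decomposes into spins 0, 1 and 2. By Lemma 2, $T$ fixes $\Psi$ and is a strict contraction on its orthogonal complement. For small $h$, the matrix $T$ therefore has a simple eigenvalue $\Lambda$ near 1, and
$$T^n=\Lambda^n\big(\Psi\Psi^\dagger+O(h)\big)+O(e^{-cn}).$$

To find $\Lambda$, conjugate the second rotation of each pair by a nonrandom rotation. This does not change the eigenvalues. By (6),
$$e^{h[\vec c]}\,U(p+he)\,e^{-h[\vec c]}=U(p)\,O,\qquad O=\exp\big[h\vec d+h^2\vec d\,'+O(h^3)\big],$$
for some bounded random vector $\vec d\,'$.

Call the conjugated operator $\tilde T$. A singlet is invariant under $U\otimes U$, and $\langle\vec d\rangle=0$. Hence $\Psi^\dagger\tilde T=\Psi^\dagger+O(h^2)$. The right eigenvector, normalized to have unit overlap with $\Psi$, is $\Psi+O(h)$. It follows that
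$$\Lambda=\Psi^\dagger\tilde T\Psi+O(h^3)=\Big\langle\prod_i\tfrac13\operatorname{tr}O_i\Big\rangle+O(h^3)=1-h^2\sum_iD_{p_i}(e_i)+O(h^3).$$
Here we used that a rotation through $\theta$ has trace $1+2\cos\theta$. Setting $h=n^{-1/2}$ proves (19).

For one pair in the interior of $\mathcal P$, Lemma 3 gives $|\Lambda|\le e^{-ch^2|e|^2}$. So $D_p(e)\ge c|e|^2$, and this extends to all of $\mathcal P$ by continuity. ∎

### D. Proof of Theorem 1

Part (a) follows from $\langle S_n\rangle=\int\rho\,\langle\vec v\rangle\cdot M^n\vec e_z\,dx\,dy\,dz$, because $\|M\|<1$ uniformly on $\mathcal P$.

*The distribution of close pairs.* In $p$-space the sample has the measure $d\varrho=\tilde\rho\,dp$, where
$$\tilde\rho=\frac{\rho(x,\sqrt s,z)+\rho(x,-\sqrt s,z)}{2\sqrt s}\le\frac C{\sqrt s}.$$
Rescaling the integration variables by $\sqrt n$ gives
$$\int e^{-cn|p-p'|^2}d\varrho(p')\le\frac{Cn^{-3/2}}{(s+n^{-1/2})^{1/2}}\le Cn^{-5/4}.\tag{20}$$
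We claim that, for continuous $g(p,e)$ with $|g|\le Ce^{-c|e|^2}$,
$$\frac1{L_n}\iint g\big(p,\sqrt n(p'-p)\big)\,d\varrho(p)\,d\varrho(p')\to\frac12\int_{y=0}\rho^2\int g(p,e)\,d^3e\,dx\,dz .\tag{21}$$

By (20), the regions $s<n^{-1/2}$ and $s>1$ contribute $O(n^{-3/2})=o(L_n)$ to the double integral. In the remaining region put $s=n^{-w}$, with $0<w<1/2$. The left side of (21) becomes, up to $o(1)$,
$$\int dx\,dz\int_0^{1/2}dw\;\sqrt s\,\tilde\rho(p)\int\sqrt s\,\tilde\rho(p+e/\sqrt n)\,g(p,e)\,d^3e .$$
The integrand of the outer integrals is bounded, by (20). For fixed $w$ we have $s\to0$ and $s\sqrt n\to\infty$. The range $|e|>s\sqrt n/2$ is negligible because of the Gaussian bound. Elsewhere both factors $\sqrt s\,\tilde\rho$ are bounded and tend to $\rho(x,0,z)$, for almost every $(x,z)$. Dominated convergence proves (21).

*Moments of the collective signal.* For a fixed continuous vector field $\vec f$, let $\Phi_n=\int\vec f\cdot\vec\mu_n\,d\varrho$. Then
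$$\langle\Phi_n^k\rangle=\int\Big(\bigotimes_i\vec f(p_i)\Big)\cdot T^n\,\vec e_z^{\,\otimes k}\,\prod_id\varrho(p_i).\tag{22}$$
The first moment is exponentially small. For $k\ge2$, join each point to its nearest neighbor; ties have measure zero. The resulting graph has no isolated vertices, and all its edges have length at most $\delta$. Take a spanning tree of each component. By Lemma 3, the integrand of (22) is at most
$$C\prod_{\text{edges }ij}e^{-(c_k/k)\,n|p_i-p_j|^2}.\tag{23}$$

Integrate out the leaves using (20), and estimate the last edge using (21). A tree with $j$ vertices contributes $O(L_nn^{-5(j-2)/4})$. For $j\ge3$ this is $o(L_n^{j/2})$. Hence only graphs consisting entirely of pairs contribute at order $L_n^{k/2}$. In particular, odd moments are $o(L_n^{k/2})$.

For even $k$, fix one of the $(k-1)!!$ pairings. Describe each pair by $p$ and $e=\sqrt n(p'-p)$. By (21), the normalized product measure with the weights (23) converges weakly. Its limit gives zero weight to the closed set where two pairs have the same $x$. Off that set, the indicator that the nearest-neighbor graph is the chosen pairing tends to one, and (19) holds. Both limits are locally uniform.

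The bound (23) thus allows us to pass to the limit. Each pair contributes
$$\frac12\int_{y=0}\rho^2\,\frac{|\vec f|^2}3\int e^{-D_p(e)}d^3e\,dx\,dz=K[\vec f].$$
Therefore
$$\frac{\langle\Phi_n^k\rangle}{L_n^{k/2}}\to(k-1)!!\;K[\vec f]^{k/2}\qquad(k\text{ even}).\tag{24}$$
The Gaussian law is determined by its moments, so $\Phi_n/\sqrt{L_n}$ converges to a centered Gaussian variable of variance $K[\vec f]$. The same estimates give $\langle\Phi_n^2\rangle\le CL_n\sup|\vec f|^2$.

*Discrete spins.* Put $\Sigma_n=\int(\vec f\cdot\vec\mu_n)^2d\varrho$. Expand the square in spins 0 and 2, and apply Lemma 2 at one point and at two distinct points. Bounded convergence gives $\langle\Sigma_n\rangle\to A[\vec f]$ and $\langle\Sigma_n^2\rangle\to A[\vec f]^2$. So $\Sigma_n\to A[\vec f]$ in mean square.

The field $\vec v_n$ is bounded, independent of $\vec\mu_n$, and has a law independent of $n$. We may therefore condition on it and take $\vec f=\vec v_n$. Given all the noise, $S_n$ is the average of $N$ independent bounded variables with mean $\Phi_n$ and second moment $\Sigma_n$. Hence
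$$\langle S_n^2\rangle=\frac{\langle\Sigma_n\rangle}N+\Big(1-\frac1N\Big)\langle\Phi_n^2\rangle .$$
Once $A$ and $K$ are shown to be positive, this proves (8).

Since $Nb^2\ge1$, a Taylor expansion gives the conditional characteristic function of $S_n/b$ as
$$\exp\Big(\frac{i\vartheta\Phi_n}b-\frac{\vartheta^2(\Sigma_n-\Phi_n^2)}{2Nb^2}\Big)+O(N^{-1/2}).$$
Use the limits just found, together with $L_n\le b^2$, and then average over $\vec v_n$. This proves (9).

*Positivity.* It suffices to show that $\langle|\vec v(p)|^2\rangle>0$ for each $p$. Otherwise $\vec v=0$ for all spliced paths. Let $\vec w(t)=R(t)^T\vec e_z$ along $\xi^0$. Equation (1) gives $\dot{\vec w}\perp\vec w$ and $|\dot{\vec w}|=|\varepsilon|$.

Put $\varphi(\tau)=\eta(p,\cos\tau)\cos\tau$ and $\vec v_-(t)=\int_0^t\varphi\,\vec w\,d\tau$. Differentiating (4) with respect to the splicing time gives
$$0=\partial_t\vec v=\big(\Delta(p,u^0(t))-\Delta(p,u^\alpha(t))\big)\,\vec w\times(\vec v_--\vec v).$$
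The first factor is nonzero for some $\alpha$, so $\vec v_-=\chi(t)\vec w$ on $I$ for a scalar function $\chi$. Another differentiation gives $\varphi\vec w=\dot\chi\vec w+\chi\dot{\vec w}$. This forces $\chi=0$, and then $\varphi=0$, on $I$. But $\varphi$ has only isolated zeros. ∎

### E. Proof of Theorem 2

(a) By Lemma 2, the mean of every nonconstant product of spherical harmonics of the $N$ moments tends to zero exponentially. The joint law therefore tends to the product of uniform laws. That law is invariant under the rotations $U(p_k)$, so it is stationary. In it, $\langle\mu_a(p_k)\mu_{a'}(p_{k'})\rangle=\delta_{kk'}\delta_{aa'}/3$. Substitution in (5) gives (11). The variance is positive by the preceding paragraph.

(b) Consider one spin and drop its index. A superscript 0 will denote noiseless values. Expansion in $\sigma$ gives
$$U=U^0\exp\big[\sigma\vec b+\sigma^2\vec b\,'+O(\sigma^3)\big],\qquad \langle\vec b\rangle=0 .$$
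Since $\theta\ne0$, the eigenvalue 1 of $U^0$ is simple. The corresponding eigenvalue and spectral projection of $M$ are
$$\lambda=1+\tfrac12\sigma^2\,\vec l\cdot\langle[\vec b]^2\rangle\vec l+O(\sigma^3)=1-\Gamma+O(\sigma^3),\qquad \Pi=\vec l\,\vec l^{\,T}+O(\sigma^2).$$

We have $\Gamma>0$. Otherwise $\vec l\times\vec b=0$ for all spliced paths. Differentiating in $t$ would then make the noiseless vector $R(t)^T\vec e_z$ parallel to $\vec l$ on $I$, whereas it moves with speed $|\varepsilon|$.

By (11), this spin contributes to $3N^2P(\nu)$ the amount
$$\langle|\vec v|^2\rangle+2\operatorname{Re}\big\{\langle\vec v\rangle\cdot(e^{-i\nu}-M)^{-1}\langle U\vec v\rangle\big\}=\frac B\lambda\,\mathcal K(\nu)+\mathcal B(\nu),$$
where
$$\mathcal K(\nu)=\frac{1-\lambda^2}{1-2\lambda\cos\nu+\lambda^2},\qquad B=\langle\vec v\rangle\cdot\Pi\langle U\vec v\rangle,$$
$$\mathcal B(\nu)=\langle|\vec v|^2\rangle-\frac B\lambda+2\operatorname{Re}\big\{\langle\vec v\rangle\cdot(e^{-i\nu}-M)^{-1}(1-\Pi)\langle U\vec v\rangle\big\}.$$
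All the averages differ from their noiseless values by $O(\sigma^2)$, because $\langle\xi\rangle=0$. In particular, $B=W^2+O(\sigma^2)$.

The function $\mathcal B$ is even in $\nu$ and smooth in $(\nu,\sigma)$ for $|\nu|\le\theta/2$ and small $\sigma$. It vanishes at $\sigma=0$, because
$$\operatorname{Re}\frac{e^{\pm i\theta}}{e^{-i\nu}-e^{\pm i\theta}}=-\frac12 .$$
Hence $\mathcal B=O(\sigma^2)$ and $\mathcal B'=O(\sigma^2\nu)$. Expanding $\mathcal K$ at $\nu=O(\sigma^2)$ proves (12).

For $0<\nu\le\pi/2$ and every spin, $-\mathcal K'$ lies between two positive constant multiples of $\sigma^2\nu/(\sigma^4+\nu^2)^2$. Since some $W_k\ne0$, we obtain, for small $\sigma$ and $\nu$,
$$P'(\nu)\le\sigma^2\nu\left(C-\frac c{(\sigma^4+\nu^2)^2}\right)<0 .$$

(c) Put $\vec g_k=(1-M(p_k)^T)^{-1}\langle\vec v(p_k)\rangle$ and $G_n=N^{-1}\sum_k\vec g_k\cdot\vec\mu_n(p_k)$. Then
$$X_n=S_n+G_{n+1}-G_n$$
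is a bounded stationary martingale difference. Partial sums of $S_n$ and $X_n$ differ by $O(1)$, so $\langle X_n^2\rangle=P(0)$. Summation by parts shows that replacing $S_n$ by $X_n$ changes $Z_j$ by $O(n_0^{-1/2})$.

The conditional variance of $X_n$ is a quadratic polynomial in the moments. By Lemma 2 its autocovariance decays exponentially. In time averages with bounded weights it may therefore be replaced by its mean $P(0)$.

We apply the martingale central limit theorem [13]. It states that a sum of martingale differences is asymptotically normal if the terms tend uniformly to zero and the sum of their conditional variances converges in probability to a constant. This covers every real linear combination of the $\operatorname{Re}Z_j$ and $\operatorname{Im}Z_j$. Orthogonality of the sines and cosines gives the stated covariance. ∎

### F. Perpendicular oscillations

The same proofs apply to the geometry of [6], where the tip moves along $z$ and stays above the sample. Now $p=(s,z)$ with $s=x^2+y^2$, and
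$$\beta=2r^{-3}-3sr^{-5},\qquad r^2=(z-u)^2+s .$$
Distinct points give distinct singularities $u=z\pm i\sqrt s$. The derivatives $\partial_z\beta$ and $\partial_s\beta$ decay as $u^{-4}$ and $u^{-5}$, so they are independent. Thus Lemmas 1–4 and Theorem 2 hold with distinct $p$ in place of distinct $x$, and with $u$ ranging over a half-line above the sample.

The density $\tilde\rho(s,z)$ is now bounded. The bound (20) becomes $C/n$. Continuity of translations in $L^2$ gives (21) with $L_n=1/n$ and right side $\int\tilde\rho^2g\,d^2e\,ds\,dz$. A tree with $j\ge3$ vertices contributes $O(n^{1-j})=o(L_n^{j/2})$, as required. Theorem 1 therefore holds with $n^{-3/2}\ln n$ replaced by $1/n$ throughout, and with
$$K[\vec f]=\frac\pi3\int\frac{\tilde\rho^2|\vec f|^2}{\sqrt{\det D_p}}\,ds\,dz .$$

## Conclusion

We have derived the long-time OSCAR signal of spins driven by a common tip noise. The mean signal decays at least exponentially. The random signal has a stationary part, due to the discreteness of the spins, and a collective part, due to correlations between close spins. The mean square of the collective part decays as $n^{-3/2}\ln n$ for parallel oscillations and as $1/n$ for perpendicular ones. The exponent is half the number of coordinates that the tip field distinguishes, and the logarithm comes from the mirror plane $y=0$.

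In this model, then, the plateau for a continuous magnetization suggested in [6] cannot persist. The peak proposed in [6,7] is absent from the weak-noise spectrum at the relaxation scale, while a finite record produces one by chance. The reproducible feature at that scale is the central line (12), whose widths are the spin relaxation rates.

The results assume noise that is renewed in each period, and first order in the spin force. As in [7], the moments are classical, with no spin–spin interaction or intrinsic relaxation. We have not evaluated $K$, $\sigma_0$ or the onset of the asymptotic regime for the parameters of a particular experiment.
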